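\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prob}[thm]{Problem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Cyclotomic factors and Jacobi symbols in sums\\[3pt] of central $q$-binomial coefficients}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 0.7cm\noindent{\small{\bf Abstract.}
Guo and Zeng evaluated the sum
\[
S_n=\sum_{k=0}^{n-1}(-1)^kq^{-\binom{k+1}{2}}\qb{2k}{k}
\]
modulo the cyclotomic polynomial $\Phi_n(q)$ in terms of the Legendre symbol $\leg n5$. They also showed that $S_N$ and its companion $T_N=\sum_{k<N}q^k\qb{2k}{k}$ have certain cyclotomic factors. We lift their evaluation to the modulus $\Phi_n(q)^2$. We then determine, for every $N$, all cyclotomic factors of $S_N$ and $T_N$ with their multiplicities. Finally, we extend their congruences from the discriminants $5$ and $-3$ to every discriminant $1-4m$. This answers part of a question that they raised.}

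\section{Introduction}

Partial sums of central binomial coefficients detect quadratic characters. Let $m$ be a non-zero integer, $D=|1-4m|$, and $p$ an odd prime. By the work of Sun and Tauraso \cite{ST},
\begin{equation}\label{eq:ST}
\sum_{k=0}^{p^a-1}m^k\binom{2k}{k}\equiv\leg{p^a}{D}\pmod p,
\end{equation}
where $\leg{\cdot}{D}$ is the Jacobi symbol. More is known for $m=\pm1$. Pan and Sun \cite{PS2} proved that
\begin{equation}\label{eq:PS}
\sum_{k=0}^{p^a-1}(-1)^k\binom{2k}{k}\equiv\leg{p^a}{5}\Bigl(1-2\,\mathrm{Fib}_{p^a-\leg{p^a}{5}}\Bigr)\pmod{p^3}\qquad(p\ne5),
\end{equation}
where $\mathrm{Fib}_n$ is the $n$th Fibonacci number. Strauss, Shallit and Zagier \cite{SSZ} found the $3$-adic valuation
\begin{equation}\label{eq:SSZ}
v_3\left(\sum_{k=0}^{N-1}\binom{2k}{k}\right)=v_3\left(N^2\binom{2N}{N}\right)\qquad(N\ge1).
\end{equation}

Put $(z;q)_k=\prod_{j=0}^{k-1}(1-zq^j)$. Let $\qb Nk=(q;q)_N/((q;q)_k(q;q)_{N-k})$ for $0\le k\le N$, and $\qb Nk=0$ otherwise. We write $\Phi_n=\Phi_n(q)$ for the $n$th cyclotomic polynomial, and set
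\[
S_N=\sum_{k=0}^{N-1}(-1)^kq^{-\binom{k+1}2}\qb{2k}{k},\qquad T_N=\sum_{k=0}^{N-1}q^k\qb{2k}{k}.
\]
Tauraso \cite{Tauraso} evaluated $T_n$ modulo $\Phi_n$. Guo and Zeng \cite[Theorems 2.1 and 3.4]{GZ} proved that
\begin{gather}
S_n\equiv\leg n5q^{-\lfloor n^4/5\rfloor}\pmod{\Phi_n},\label{eq:GZ}\\
\frac{1-q^{5^a}}{1-q}\ \Big|\ S_{5^aj},\qquad \frac{1-q^{3^a}}{1-q}\ \Big|\ T_{3^aj}\qquad(a,j\ge1).\label{eq:GZdiv}
\end{gather}
The results on $T_N$ have since been strengthened. Pan and Sun \cite{PS1} showed that the second divisor in \eqref{eq:GZdiv} may be squared, and Liu and Petrov \cite{LP} proved that
\begin{equation}\label{eq:LP}
T_n\equiv\leg n3q^{(n^2-1)/3}\pmod{\Phi_n^2}\qquad(n\ge1).
\end{equation}
There are also $q$-analogues of sums with weights such as $2^{-k}$ and $4^{-k}$ (see \cite{GZ,Ni}). We know of no earlier improvement of the results on $S_N$, and of no $q$-analogue of \eqref{eq:ST} for an integer $m$ with $|m|\ge2$.

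We improve \eqref{eq:GZ} and \eqref{eq:GZdiv} in three ways. First, we evaluate $S_n$ modulo $\Phi_n^2$ for all $n$. For instance,
\[
S_n\equiv q^{(1-n^2)/5}(1-2G_n)\pmod{\Phi_n^2}\qquad\text{if }n\equiv\pm1\pmod5,
\]
where $G_n$ is one of Schur's $q$-Fibonacci polynomials.

Second, we find the optimal form of \eqref{eq:GZdiv}. For every $N\ge 1$, the largest products of cyclotomic polynomials that divide $S_N$ and $T_N$ are, respectively,
\begin{equation}\label{eq:optimal}
\prod_{5\mid n,\ n\mid N}\Phi_n\prod_{5\mid n,\ \{N/n\}\ge1/2}\Phi_n
\qquad\text{and}\qquad
\prod_{3\mid n,\ n\mid N}\Phi_n^2\prod_{3\mid n,\ \{N/n\}\ge1/2}\Phi_n,
\end{equation}
where $\{x\}$ is the fractional part of $x$. Their degrees are asymptotic to $N^2/6$ and $N^2/4$, whereas the earlier divisors have degree $O(N)$. The statement about $T_N$ is a full $q$-analogue of \eqref{eq:SSZ}.

Third, for every $m$ we give explicit $w_k\in\mathbb Z[q,q^{-1}]$ with $w_k(1)=m^k$ such that, for all $n\geq 1$,
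\begin{equation}\label{eq:general}
\sum_{k=0}^{n-1}w_k\qb{2k}{k}\equiv\leg nDq^{-\nu\lfloor n^{p-1}/p\rfloor}\pmod{\Phi_n}.
\end{equation}
Here $p$ is a chosen prime factor of $D$, and $\nu$ is the least positive integer with $\leg{2\nu}{p}=-1$. The case $m=-1$ is exactly \eqref{eq:GZ}. As a consequence we obtain $q$-analogues of Conjectures 5.1 and 5.2 of \cite{GZ}, as requested in \cite[Problem 5.7]{GZ}. The conjectures themselves were proved by Sun \cite{Sun}.

These three results are proved in Sections \ref{sec:square}, \ref{sec:factors} and \ref{sec:all}, and Section \ref{sec:open} lists some questions that remain open. Throughout, $q$-congruences are taken in $\mathbb Z[q,q^{-1}]$, and $\zeta=e^{2\pi i/n}$. Thus the exponent of $\Phi_n$ in a Laurent polynomial is its order of vanishing at $\zeta$.

\section{An extension of \eqref{eq:GZ} modulo $\Phi_n(q)^2$}\label{sec:square}

We shall often use two facts, valid for $q=\zeta$ and $0\le r,k<n$:
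\begin{align}
\qb{jn+r}{ln+k}&=\binom jl\qb rk,\label{eq:lucas}\\
\qb{n-1-r}{k}&=(-1)^kq^{-rk-\binom{k+1}2}\qb{r+k}{k}.\label{eq:reflect}
\end{align}
The first is the $q$-Lucas theorem (see \cite[Lemma 3.2]{GZ}), and the second follows by comparing factors. Also, every primitive $n$th root of unity $\xi$ satisfies $\xi^{\binom n2}=(-1)^{n-1}$, so that
\begin{equation}\label{eq:sign}
(-1)^{x+n}\xi^{\binom{x+n}2}=-(-1)^x\xi^{\binom x2}\qquad(x\in\mathbb Z).
\end{equation}

Let $p$ be an odd prime, and let $\delta_a$ be the indicator function of the class $a$ modulo $p$. For integers $a,b$ of opposite parity with $a\not\equiv b\pmod p$, define
\[
\theta_{a,b}(x)=(-1)^{x-a}\bigl(\delta_a(x)-\delta_b(x)\bigr)q^{(x-a)(x-b)/(2p)}\qquad(x\in\mathbb Z).
\]
The exponent is an integer whenever the coefficient is non-zero.

\begin{lem}\label{lem:theta}
Let $q=\zeta$.
\begin{itemize}
\item[\rm(i)] If $p\nmid n$, let $\xi$ be the $n$th root of unity with $\xi^p=\zeta$. Then $\theta_{a,b}=(\delta_a-\delta_b)\kappa$, where $\kappa(x)=(-1)^{x-a}\xi^{(x-a)(x-b)/2}$ satisfies $\kappa(x+n)=-\kappa(x)$.
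\item[\rm(ii)] If $p\mid n$, then $\theta_{a,b}(x+un)=e^{\pi iu(2x-a-b)/p}\,\theta_{a,b}(x)$ for all $u\in\mathbb Z$.
\end{itemize}
\end{lem}

\begin{proof}
Part (i) follows from \eqref{eq:sign}. In (ii) the shift multiplies $\theta_{a,b}(x)$ by $(-1)^{un}e^{\pi iu(un+2x-a-b)/p}$, and $un+u^2n/p$ is even.
\end{proof}

In this section and the next, $\theta=\theta_{1,2}$ and $\theta^*=\theta_{0,3}$ are taken with $p=5$. Each $\phi\in\{\theta,\theta^*\}$ satisfies
\begin{equation}\label{eq:sym}
\phi(3-x)=\phi(x),\qquad \phi(-2-x)=-q^{x+1}\phi(x).
\end{equation}
Schur's polynomials $F_N$ and $G_N$ are the solutions of $X_{N+1}=X_N+q^{N-1}X_{N-1}$ with $(F_0,F_1)=(0,1)$ and $(G_0,G_1)=(1,0)$. By induction,
\begin{equation}\label{eq:fib}
F_N=\sum_{k\ge0}q^{k^2}\qb{N-k-1}{k}.
\end{equation}
Their residues modulo $\Phi_p$, for $p$ prime, were studied by Pan \cite{Pan}. We need the following variant of Schur's identities (cf.\ \cite[p.~50]{Andrews}).

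\begin{lem}\label{lem:schur}
The sum $R_N=\sum_j\phi(N-2j)q^{-j}\qb Nj$ equals $F_N$ if $\phi=\theta$, and equals $G_N$ if $\phi=\theta^*$.
\end{lem}

\begin{proof}
The initial values $R_0=\phi(0)$ and $R_1=\phi(1)$ are correct. The $q$-Pascal rule gives
\[
R_{N+1}=\sum_j\phi(N+1-2j)\qb Nj+\sum_j\phi(N-1-2j)q^{-j-1}\qb Nj.
\]
By \eqref{eq:sym}, the substitution $j\mapsto N-j$ negates the second sum, which is therefore zero. It turns the first sum into $\sum_j\phi(N+2-2j)\qb Nj$. For $N\ge1$, another use of the $q$-Pascal rule yields
\[
R_{N+1}=\sum_j\phi(N-2j)\qb{N-1}{j}+\sum_j\phi(N+2-2j)q^j\qb{N-1}{j}.
\]
The first sum is $R_N$, as just shown. The second becomes $q^{N-1}R_{N-1}$ under $j\mapsto N-1-j$.
\end{proof}

\begin{thm}\label{thm:square}
Let $n\ge1$ and $\chi=\leg n5$. If $5\nmid n$, then
\begin{equation}\label{eq:sq1}
S_n\equiv\chi\, q^{(1-\chi n^2)/5}(1-2G_n)+(1-\chi)F_n\pmod{\Phi_n^2}.
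\end{equation}
If $5\mid n$, then $\Phi_n\mid F_n$ and
\begin{equation}\label{eq:sq2}
S_n\equiv\Bigl(1-\sum_{a=1}^4\leg a5q^{an/5}\Bigr)F_n\pmod{\Phi_n^2}.
\end{equation}
\end{thm}

\begin{proof}
In the spirit of Guo and Zudilin \cite{GuZu}, we insert a parameter:
\[
g(z)=\sum_{k=0}^{n-1}q^{k^2}\frac{(zq^{-2k};q)_k}{(q;q)_k}.
\]
This is a polynomial in $z$ whose coefficients are regular at $q=\zeta$. We have $g(1)=S_n$, and \eqref{eq:fib} gives $g(q^n)=F_n$ and $g(q^{2n})=F_{2n}$. Since $(1-z)^2$ divides $g(1)-2g(z)+g(z^2)$, it follows that
\begin{equation}\label{eq:2FF}
S_n\equiv2F_n-F_{2n}\pmod{\Phi_n^2}.
\end{equation}

Let $0<j<n$. Then $\Phi_n\mid\qb nj$. From $\qb Nk=\frac{1-q^N}{1-q^k}\qb{N-1}{k-1}$ and \eqref{eq:lucas} we also get
\[
\qb{2n}{j}\equiv\qb{2n}{n+j}\equiv2\qb nj\pmod{\Phi_n^2}.
\]
Let $\varepsilon_N=\theta(N)+q^{-N}\theta(-N)$ be the sum of the two extreme terms in Lemma \ref{lem:schur}, and define $\varepsilon_N^*$ in the same way from $\theta^*$. As $\theta(0)=0$, we obtain
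\begin{equation}\label{eq:F2n}
F_{2n}-\varepsilon_{2n}\equiv2\sum_{j=1}^{n-1}\psi(n-2j)q^{-j}\qb nj\pmod{\Phi_n^2},
\end{equation}
where $\psi(x)=\theta(x+n)+\theta(x-n)$. Only the values of $\psi$ at $q=\zeta$ matter here.

If $5\mid n$, then $\varepsilon_n=\varepsilon_{2n}=0$, and in particular $\Phi_n\mid F_n$. Lemma \ref{lem:theta}(ii) gives $2\psi=4\cos(\pi/5)\,\theta=(1+\sqrt5)\theta$ at $q=\zeta$. The Gauss sum in \eqref{eq:sq2} equals $\sqrt5$ at $q=\zeta$, so \eqref{eq:sq2} follows from \eqref{eq:2FF} and \eqref{eq:F2n}.

Now let $5\nmid n$, and put $Q=q^{(1-\chi n^2)/5}$. At $q=\zeta$ we have $Q=\xi$, $\theta=(\delta_1-\delta_2)\kappa$ and $Q\theta^*=-(\delta_0-\delta_3)\kappa$, with the same $\kappa$. Lemma \ref{lem:theta}(i) then gives $\psi=\theta+Q\theta^*$ if $\chi=1$, and $\psi=-Q\theta^*$ if $\chi=-1$. Hence, modulo $\Phi_n^2$,
\[
S_n\equiv\begin{cases}2\varepsilon_n-\varepsilon_{2n}-2Q(G_n-\varepsilon_n^*),&\text{if }\chi=1,\\
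2F_n-\varepsilon_{2n}+2Q(G_n-\varepsilon^*_n),&\text{if }\chi=-1.\end{cases}
\]
Let $c=3$ if $n\equiv1,3\pmod5$ and $c=7$ otherwise, and put
\[
y=(-1)^{n-1}q^{n((2+\chi)n-c)/10}.
\]
The definitions give $\varepsilon_{2n}=\chi Qy^2$. They also give $\varepsilon_n=Qy$ and $\varepsilon_n^*=0$ if $\chi=1$, and $\varepsilon_n^*=y$ if $\chi=-1$. At $q=\zeta$ we have $y=(-1)^{n-1}\xi^{\binom n2}=1$. Thus $2y-y^2\equiv1\pmod{\Phi_n^2}$, and \eqref{eq:sq1} follows.
\end{proof}

\noindent{\it Remark.} At $q=1$ we have $F_n=\mathrm{Fib}_n$ and $G_n=\mathrm{Fib}_{n-1}$. So for $n=p^a$, the congruence \eqref{eq:sq1} is a $q$-analogue of \eqref{eq:PS} modulo $p^2$.

\section{The cyclotomic factors of $S_N$ and $T_N$}\label{sec:factors}

We treat the two sums together. Let $W_N=\sum_{k<N}t_k$ denote either $S_N$, with $(p,m)=(5,-1)$, or $T_N$, with $(p,m)=(3,1)$. Put $A_j=\sum_{k<j}m^k\binom{2k}k$ and $\alpha=\pi/n$. As in \cite[Theorem 3.3]{GZ}, \eqref{eq:lucas} and \eqref{eq:sign} show that, for $q=\zeta$ and $0\le r<n$,
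\begin{equation}\label{eq:period}
t_{jn+r}=m^j\binom{2j}jt_r,\qquad W_{jn+r}=A_jW_n+m^j\binom{2j}jW_r,
\end{equation}
and that $t_r=0$ if $r\ge n/2$. By \eqref{eq:GZ} and \eqref{eq:LP}, we have $W_n(\zeta)=0$ if $p\mid n$. If $p\nmid n$, then $W_n(\zeta)$ is a root of unity, and in the respective cases
\begin{equation}\label{eq:roots}
S_n(\zeta)^5=\pm\zeta,\qquad T_n(\zeta)^3=\pm\zeta^{-1}.
\end{equation}

The main task is to exclude factors other than those in \eqref{eq:optimal}. This takes four lemmas. The first rests on the nested circles familiar from the Kusmin--Landau inequality and the Tait--Kneser theorem.

\begin{lem}\label{lem:spiral}
If $0<r<n/2$, then $W_r(\zeta)\ne0$.
\end{lem}

\begin{proof}
Put $q=\zeta$ and $h=\lfloor(n-1)/2\rfloor$, so that $W_{h+1}=W_n$. Since $W_1=1$, $S_2=-q^{-1}$ and $T_2=\Phi_3$, we may assume $r\ge3$ and hence $n\ge7$.

For $0\le k\le h$ we have $\qb{2k}{k}=e^{ik^2\alpha}B_k$ with $B_k>0$. By \eqref{eq:reflect}, $B_h=1$ for odd $n$ and $B_h=1/\sin\alpha$ for even $n$. We can write $t_k=c_k(u_{k+1}-u_k)$, where
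\begin{align*}
c_k&=\frac{B_k}{2\cos(\alpha/2)},&u_k&=(-1)^{k-1}e^{-i(k-1/2)\alpha}&&\text{for }S,\\
c_k&=\frac{B_k}{2\sin(k+1)\alpha},&u_k&=-ie^{i(k^2+k-1)\alpha}&&\text{for }T.
\end{align*}
With $\sigma=0$ for $S$ and $\sigma=1$ for $T$,
\[
\rho_k:=\frac{c_k}{c_{k-1}}=\frac{2\cos k\alpha\,\sin(2k-1)\alpha}{\sin(k+\sigma)\alpha}.
\]
This formula shows that
\begin{itemize}
\item[(a)] $\rho_1\ge1$, and $\rho_k>1$ for $2\le k<(n+2)/4$;
\item[(b)] $\rho_k/\cos k\alpha$ is non-increasing for $(n+2)/4\le k\le h$.
\end{itemize}
Let $\mathcal D_k$ be the closed disc of radius $c_k$ centred at $O_k=W_k-c_ku_k=W_{k+1}-c_ku_{k+1}$. Its boundary passes through $W_k$ and $W_{k+1}$. The discs $\mathcal D_{k-1}$ and $\mathcal D_k$ are equal or internally tangent at $W_k$, so the larger contains the smaller.

Suppose first that $\rho_{r-1}>1$. By (a) and (b), $c_0\le\dots\le c_{r-2}<c_{r-1}$, so $0=W_0\in\mathcal D_{r-2}$. The only boundary point of $\mathcal D_{r-1}$ lying in $\mathcal D_{r-2}$ is $W_{r-1}$, which differs from $W_r$. Thus $W_r\ne0$.

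Suppose now that $\rho_{r-1}\le1$. Then $r-1\ge(n+2)/4$ by (a), and (b) gives
\begin{equation}\label{eq:rho}
\rho_k\le\frac{\cos k\alpha}{\cos(r-1)\alpha}<1\qquad(r\le k\le h).
\end{equation}

If $r=h$ and $W_r=0$, then $t_h=W_n$. Comparing absolute values shows that $n$ is odd and $p\nmid n$. Then \eqref{eq:reflect} gives $t_h^4=\zeta$ for $S$ and $t_h^8=\zeta^{-3}$ for $T$. Together with \eqref{eq:roots} this forces $\zeta=1$, a contradiction.

Finally let $r<h$. For either parity of $n$ we have $c_h/\cos h\alpha\ge1/\sin\alpha$. By \eqref{eq:rho},
\[
c_{r+1}\ge c_h\frac{\cos(r+1)\alpha}{\cos h\alpha}\ge\frac{\cos(r+1)\alpha}{\sin\alpha},
\]
and therefore
\[
c_r-c_{r+1}=c_{r+1}(\rho_{r+1}^{-1}-1)\ge\frac{\cos(r-1)\alpha-\cos(r+1)\alpha}{\sin\alpha}=2\sin r\alpha>1.
\]
Moreover, $|u_{r+1}-u_r|^2$ equals $4\cos^2(\alpha/2)$ or $4\sin^2(r+1)\alpha$, and so is at least $2$. Hence
\begin{align*}
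|W_r-O_{r+1}|^2&=|c_ru_r-(c_r-c_{r+1})u_{r+1}|^2\\
&=c_{r+1}^2+c_r(c_r-c_{r+1})|u_{r+1}-u_r|^2>(c_{r+1}+1)^2.
\end{align*}
But $W_n\in\mathcal D_h\subseteq\mathcal D_{r+1}$. Thus $|W_r-W_n|>1\ge|W_n|$, and $W_r\ne0$.
\end{proof}

\begin{lem}\label{lem:reduce}
If $p\mid n$, $n/2\le r\le n$ and $j\ge0$, then
\[
W_{jn+r}\equiv m^j(2j+1)\binom{2j}jW_r\pmod{\Phi_n^2}.
\]
\end{lem}

\begin{proof}
Both sides vanish at $\zeta$, so we compare derivatives there. With $z=q^{jn}$ and $0\le k<n$, we have
\[
\frac{t_{jn+k}}{t_{jn}}=\lambda_k\frac{(z^2q;q)_{2k}}{(zq;q)_k^2},
\]
where $\lambda_k=(-z)^{-k}q^{-\binom{k+1}2}$ for $S$ and $\lambda_k=q^k$ for $T$. The right-hand side is a rational function of $(q,z)$ that is independent of $j$ and regular at $(\zeta,1)$. If $k\ge n/2$, its only factor vanishing there is $1-z^2q^n=1-q^{(2j+1)n}$. Hence $t'_{jn+k}(\zeta)=m^j(2j+1)\binom{2j}jt_k'(\zeta)$ for such $k$, and it suffices to treat $r=n$.

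The sum of these rational functions over $0\le k<n$ takes the value $W_n(\zeta)=0$ at $(\zeta,1)$. By the chain rule, the derivative of $W_{(j+1)n}-W_{jn}$ at $\zeta$ is $m^j\binom{2j}j$ times a polynomial in $j$ of degree at most one. Write that polynomial as $x+y((4m-1)j+2m)$ with $x,y\in\mathbb Q(\zeta)$. The part containing $y$ telescopes, and we get
\[
W_{jn}'(\zeta)=xA_j+y\,m^jj\binom{2j}j.
\]
Let $\ell\nmid n$ be a prime. Then $W_{\ell n}$ is divisible by $\Phi_n\Phi_{\ell n}=\Phi_n(q^\ell)$, so $W'_{\ell n}(\zeta)\in\ell\,\mathbb Z[\zeta]$. On the other hand, $A_\ell=W_\ell(1)\equiv\pm1\pmod\ell$. After clearing the denominators of $x$ and $y$, we see that $x$ is divisible by infinitely many primes. Thus $x=0$. The result follows, since $(j+1)\binom{2j+2}{j+1}=2(2j+1)\binom{2j}j$.
\end{proof}

\begin{lem}\label{lem:real}
Let $n=5M$, and let $f$ be the value of $F_n/(1-q^n)$ at $q=\zeta$. Then $\re f\ge1/2$.
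\end{lem}

\begin{proof}
By Lemma \ref{lem:schur} and \eqref{eq:reflect},
\[
f=\sum_{j=1}^{n-1}\frac{\eta_j}{1-\zeta^j},\qquad \eta_j=(-1)^{j-1}\zeta^{-\binom{j+1}2}\theta(n-2j).
\]
Only $j\equiv2,4\pmod5$ contribute. The map $j\mapsto n+1-j$ exchanges these classes, and $\eta_{n+1-j}=-\eta_j$ by \eqref{eq:sign} and \eqref{eq:sym}. Lemma \ref{lem:theta}(ii) gives $\eta_{5l+2}=(-1)^le^{-\pi i/5}e^{-il(5l+3)\alpha}$. Since $2/(1-\zeta^j)=1+i\cot j\alpha$, we obtain $2f=\sum_{l=0}^{M-1}f_l$, where
\[
f_l=ie^{-\pi i/5}(-1)^le^{-il(5l+3)\alpha}\bigl(\cot(5l+1)\alpha+\cot(5l+2)\alpha\bigr).
\]
The extreme terms satisfy
\begin{align*}
\re f_0&=\sin(\pi/5)(\cot\alpha+\cot2\alpha)\ge1,\\
\re f_{M-1}&=\sin(\pi/5-2\alpha)(\cot3\alpha+\cot4\alpha)\ge0\qquad(M\ge2),
\end{align*}
with equality in the first line for $n=5$. This settles $M\le2$.

Let $M\ge3$, so that $\alpha\le\pi/15$. We have $f_l=\beta_l(v_l-v_{l+1})$, where
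\[
v_l=ie^{-\pi i/5}(-1)^le^{-i(5l^2-2l-3/2)\alpha},\qquad
\beta_l=\frac{\csc(5l+1)\alpha+\csc(5l+2)\alpha}{2\cos(\alpha/2)}.
\]
The sequence $\beta_l$ is convex and at least $1$. Summation by parts therefore gives
\[
\Bigl|\sum_{l=1}^{M-2}f_l\Bigr|\le2\beta_1+2\beta_{M-2}-2
=\frac{\csc6\alpha+\csc7\alpha+\csc8\alpha+\csc9\alpha}{\cos(\alpha/2)}-2.
\]
Both $\csc x-1/x$ and $1/x-\cot x$ increase on $(0,\pi)$. The first is below $0.53$ at $3\pi/5$, and the second is below $0.15$ at $2\pi/15$. Also $\sec(\pi/30)<1.006$, $\sin(\pi/5)>0.58$ and $\frac16+\frac17+\frac18+\frac19<0.546$. Consequently
\[
2\re f\ge0.58\Bigl(\frac{1.5}\alpha-0.3\Bigr)-1.006\Bigl(\frac{0.546}\alpha+2.12\Bigr)+2>\frac{0.32}\alpha-0.32>1.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:simple}
If $5\mid n$ and $n/2\le r\le n$, then $\Phi_n^2\nmid S_r$. If $3\mid n$ and $n/2\le r<n$, then $\Phi_n^2\nmid T_r$.
\end{lem}

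\begin{proof}
For $1\le k\le n/2$, let $E_k$ be the absolute value of $\qb{2k-1}{k}$ at $q=\zeta$. By \eqref{eq:reflect},
\[
E_k=\prod_{l=1}^{k-1}\frac{\sin(k+l)\alpha}{\sin l\alpha}=\prod_{l=1}^{n-2k}\frac{\sin(k+l)\alpha}{\sin l\alpha}.
\]
In the shorter product we have $l<k+l<n-l$, so each factor is at least $1$. Thus $E_k\ge1$, and $E_k\ge\sin k\alpha/\sin\alpha$ if $k<n/2$. The ratio
\[
\frac{E_{k+1}}{E_k}=\frac{2\cos k\alpha\,\sin(2k+1)\alpha}{\sin(k+1)\alpha}
\]
is at least $1$ for $2k+1\le n/2$ and decreases afterwards. Hence $E_k$ is unimodal.

From $(\zeta;\zeta)_{n-a}=(-1)^{a-1}n\zeta^{\binom a2}/(\zeta;\zeta)_{a-1}$ we find that, at $q=\zeta$,
\[
\frac1{1-q^n}\qb{2n-2k}{n-k}=-\frac{\zeta^{k^2}(\zeta;\zeta)_{k-1}^2}{(\zeta;\zeta)_{2k-1}}=-\frac{ie^{ik^2\alpha}}{2E_k\sin k\alpha}.
\]
Let $\tau_k$ be the value of $t_{n-k}/(1-q^n)$ at $\zeta$.

For $S$ we get $\tau_k=(-1)^kie^{ik\alpha}/(2E_k\sin k\alpha)$, so $\re\tau_k=(-1)^{k-1}/(2E_k)$. Split the alternating sum $\sum_{k\le n-r}\re\tau_k$ at the maximum of $E_k$. The first part is non-negative, and the second has absolute value at most $1/2$. By \eqref{eq:sq2} and Lemma \ref{lem:real}, the real part of $S_r/(1-q^n)$ at $\zeta$ is
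\[
(1-\sqrt5)\re f-\sum_{k=1}^{n-r}\re\tau_k\le\frac{1-\sqrt5}2+\frac12<0.
\]

For $T$, \eqref{eq:LP} shows that $T_r/(1-q^n)$ takes the value $-\sum_{k=1}^{n-r}\tau_k$ at $\zeta$. Here $|\tau_k|=1/(2E_k\sin k\alpha)$. Since $\sum_{k=1}^{n-1}\csc^2k\alpha=(n^2-1)/3$,
\[
\sum_{2\le k<n/2}\frac{|\tau_k|}{|\tau_1|}\le\sum_{2\le k<n/2}\frac{\sin^2\alpha}{\sin^2k\alpha}<\frac{\pi^2}6-1<0.65.
\]
For even $n$ there is one more term, $|\tau_{n/2}|/|\tau_1|=\sin\alpha$, which is below $0.26$ if $n\ge12$. For $n=6$ the total is at most $\frac13+\frac12$. In all cases $|\tau_1|$ exceeds the sum of the other $|\tau_k|$, so the value is non-zero.
\end{proof}

We can now prove \eqref{eq:optimal}, in the following equivalent form.

\begin{thm}\label{thm:factors}
Let $N,n\ge1$.
\begin{itemize}
\item[\rm(i)] If $5\nmid n$, then $\Phi_n\nmid S_N$. If $5\mid n$, then $\Phi_n$ has the same exponent in $S_N$ as in $(1-q^N)\qb{2N}{N}$.
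\item[\rm(ii)] If $3\nmid n$, then $\Phi_n\nmid T_N$. If $3\mid n$, then $\Phi_n$ has the same exponent in $T_N$ as in $(1-q^N)^2\qb{2N}{N}$.
\end{itemize}
\end{thm}

\begin{proof}
Write $N=jn+r$ with $0\le r<n$. The exponent of $\Phi_n$ in $\qb{2N}{N}$ is $\lfloor2N/n\rfloor-2\lfloor N/n\rfloor$, which is $1$ if $r\ge n/2$ and $0$ otherwise.

Let $p\nmid n$. If $j\ge1$, then $A_j$ is odd and $\binom{2j}j$ is even. By \eqref{eq:period}, $W_N(\zeta)$ is congruent to a root of unity modulo $2\mathbb Z[\zeta]$, and so is non-zero. If $j=0$, then either Lemma \ref{lem:spiral} applies or $W_N(\zeta)=W_n(\zeta)\ne0$.

Let $p\mid n$. If $0<r<n/2$, then $W_N(\zeta)\ne0$ by \eqref{eq:period} and Lemma \ref{lem:spiral}. Otherwise $W_N(\zeta)=0$. By Lemmas \ref{lem:reduce} and \ref{lem:simple} this zero is simple, unless $W=T$ and $n\mid N$. In that case it is at least double, by Lemma \ref{lem:reduce} and \eqref{eq:LP}.

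It remains to show that this last zero is exactly double. Write $n=3^ad$ with $3\nmid d$, and $N=Jd$. The exponents of $\Phi_{3d},\Phi_{9d},\dots$ in $(1-q^N)^2\qb{2N}{N}$ add up to $e=v_3\bigl(J^2\binom{2J}J\bigr)$, and we have shown that their exponents in $T_N$ are at least as large. Let $\omega$ be a primitive $d$th root of unity. Modulo $3$, each $\Phi_{3^ld}$ is a power of $\Phi_d$, so $\Phi_{3^ld}(\omega)\in3\mathbb Z[\omega]$. An extra factor $\Phi_n$ would therefore make $T_N(\omega)=A_JT_d(\omega)$ divisible by $3^{e+1}$. Since $T_d(\omega)$ is a unit, this contradicts \eqref{eq:SSZ}.
\end{proof}

\noindent{\it Remark.} We have
\[
\sum_{p\mid n}\varphi(n)\lfloor x/n\rfloor=\sum_{k\le x}k\bigl(1-p^{-v_p(k)}\bigr)\sim\frac{x^2}{2p+2}.
\]
So the products in \eqref{eq:optimal} have degree asymptotic to $N^2/(p+1)$.

\section{A $q$-analogue of \eqref{eq:ST} for every $m$}\label{sec:all}

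Let $m\ne0$ be an integer. For $|m|\ge2$, monomial weights $w_k=m^kq^{e(k)}$ cannot satisfy \eqref{eq:general}. Indeed, at $q=\zeta$ the sum would be congruent to a root of unity modulo $m$, and so could not vanish. We proceed differently. Lemma \ref{lem:schur} deforms the powers of a Gauss period of conductor $5$. We deform a general quadratic Gauss period in the same way, and then recover the weights by Newton interpolation.

Write $D=|1-4m|=p_1\cdots p_s$, where the primes need not be distinct, and put $p=p_1$. Let $\nu$ be the least positive integer with $\leg{2\nu}p=-1$. For $x\in\mathbb Z^s$ put
\[
\Theta(x)=\theta_{1,2\nu}(x_1)\prod_{l=2}^s(-1)^{x_l-1}q^{\binom{x_l}2}\bigl(\delta_1(x_l)-\delta_0(x_l)\bigr),
\]
where the classes in the $l$th coordinate are taken modulo $p_l$. Let $\mathcal R$ be the set of vectors $u=(u_1,\dots,u_s)$ of odd integers with $|u_l|<p_l$ and $\prod_l\leg{u_l}{p_l}=1$. It contains $\mathbf 1=(1,\dots,1)$. Define
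\[
a_N=\sum\frac{(q;q)_N}{\prod_{u\in\mathcal R}(q;q)_{k_u}}\,q^{k_{\mathbf 1}-N}\,\Theta\Bigl(\sum_{u\in\mathcal R}k_uu\Bigr),
\]
summed over all families $(k_u)_{u\in\mathcal R}$ of non-negative integers with sum $N$. In particular $a_0=0$. Finally, put
\[
d_k=\sum_{l=0}^k(-1)^lq^{\binom l2}\qb kla_{2k+1-l},\qquad e_k=\sum_{l=0}^k(-1)^lq^{\binom l2}\qb kla_{2k-l},
\]
and
\begin{equation}\label{eq:w}
w_k=(-1)^kq^{-k(3k+1)/2}\Bigl(d_k+q^{-k}\,\frac{1-q^{2k+1}}{1-q^{k+1}}\,e_{k+1}\Bigr).
\end{equation}

\begin{lem}\label{lem:gauss}
Let $n\ge1$ and $q=\zeta$. Then $a_n=\leg nD\zeta^{-\nu\lfloor n^{p-1}/p\rfloor}$. Moreover, there is a rational number $m_n$, equal to $m$ if $\gcd(n,D)=1$, such that
\begin{equation}\label{eq:rec}
a_{N+2n}-a_{N+n}+m_na_N=0\qquad(N\ge0).
\end{equation}
\end{lem}

\begin{proof}
Let $V$ be the complex span of the translates of $\Theta$, and let $X_u$ denote translation by $u$. Put $Y_{\mathbf 1}=X_{\mathbf 1}$, and $Y_u=q^{-1}X_u$ for $u\ne\mathbf 1$. Then $a_N=(H_N\Theta)(0)$, where $H_N$ is the sum of the operators $\prod_uY_u^{k_u}$ weighted by the above $q$-multinomial coefficients. Repeated use of \eqref{eq:lucas} gives
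\[
H_{N+n}=H_NU,\qquad U=\sum_{u\in\mathcal R}X_u^n.
\]

Let $-Z_l$ be translation by $n$ in the $l$th coordinate. We claim that
\begin{equation}\label{eq:Z}
1+Z_l+\dots+Z_l^{p_l-1}=0\quad\text{on }V,
\end{equation}
except when $l\ge2$ and $p_l\mid n$, in which case $Z_l=1$ on $V$. For $l\ge2$ this follows from \eqref{eq:sign}. For $l=1$ it follows from Lemma \ref{lem:theta}; in case (ii) of that lemma, note that $-e^{\pi i(2x-1-2\nu)/p}$ is a primitive $p$th root of unity for $x\equiv1,2\nu\pmod p$. In all cases $Z_l^{p_l}=1$.

The odd integers in $(-p_l,p_l)$ represent each non-zero class modulo $p_l$ once. Therefore
\[
2U=(-1)^s\Bigl(\prod_l\sigma_l+\prod_l\gamma_l\Bigr),\qquad
\sigma_l=\sum_{t=1}^{p_l-1}Z_l^t,\qquad\gamma_l=\sum_{t=1}^{p_l-1}\leg t{p_l}Z_l^t.
\]
Each $\sigma_l$ acts on $V$ as $-1$ or $p_l-1$. If some $Z_l=1$, then $\gamma_l=0$ and $U$ is a rational scalar. In this case \eqref{eq:rec} holds with $m_n=U-U^2$, and $a_n=Ua_0=0$, as required.

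Otherwise \eqref{eq:Z} holds for all $l$. Then $\sigma_l=-1$, and $\gamma_l^2=\leg{-1}{p_l}p_l$ by the formula for the square of a Gauss sum. The product of the numbers $\leg{-1}{p_l}p_l$ has absolute value $D$ and is $1$ modulo $4$, so it equals $1-4m$. Hence $(2U-1)^2=1-4m$, which gives \eqref{eq:rec} with $m_n=m$.

It remains to evaluate $a_n=\sum_{u\in\mathcal R}\Theta(nu)$ in this case. If $p\mid n$, every term vanishes. If not, then $\gcd(n,D)=1$, and $\Theta(nu)=0$ unless $nu$ is congruent, coordinate by coordinate, to $(1,1,\dots,1)$ or $(2\nu,1,\dots,1)$. Exactly one $u\in\mathcal R$ qualifies. It is of the first kind if $\leg nD=1$ and of the second kind if $\leg nD=-1$. As the $u_l$ are odd, Lemma \ref{lem:theta}(i) and \eqref{eq:sign} give $a_n=\leg nD\xi^\nu$, where $\xi=\zeta^{(1-n^{p-1})/p}$.
\end{proof}

\begin{thm}\label{thm:all}
The weights \eqref{eq:w} belong to $\mathbb Z[q,q^{-1}]$ and satisfy $w_k(1)=m^k$. For all $n,j\ge1$,
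\begin{equation}\label{eq:all}
\sum_{k=0}^{jn-1}w_k\qb{2k}{k}\equiv\leg nDq^{-\nu\lfloor n^{p-1}/p\rfloor}\sum_{k=0}^{j-1}m^k\binom{2k}k\pmod{\Phi_n}.
\end{equation}
If $m=-1$, then $w_k=(-1)^kq^{-\binom{k+1}2}$. If $m=1$, then $w_k=q^{-k(k+1)}$, and the sum on the left is $T_{jn}(q^{-1})$.
\end{thm}

\begin{proof}
Let $L$ be the linear functional on polynomials in $x$ with $L(x^N)=a_N$, and let
\[
P_k=x^k(x-1)(x-q)\cdots(x-q^{k-1}).
\]
By the $q$-binomial theorem, $d_k=L(xP_k)$ and $e_k=L(P_k)$. Since $x^2P_k=P_{k+1}+q^kxP_k$, induction on $N$ gives the Newton expansion
\begin{equation}\label{eq:newton}
x^N=\sum_{k\ge0}\left(\qb{N-k-1}{k}xP_k+\qb{N-k-2}{k}P_{k+1}\right)\qquad(N\ge1).
\end{equation}

At $q=\zeta$ we have $P_{k+n}=(x^{2n}-x^n)P_k$. So \eqref{eq:rec} yields
\begin{equation}\label{eq:de}
d_{k+n}=-m_nd_k,\qquad e_{k+n}=-m_ne_k\qquad(q=\zeta).
\end{equation}
As $e_0=0$, it follows that $\Phi_n\mid e_k$ whenever $n\mid k$. Thus $1-q^{k+1}$ divides $e_{k+1}$, and $w_k\in\mathbb Z[q,q^{-1}]$. The case $n=1$ gives $d_k(1)=(-m)^ka_1(1)=(-m)^k$, whence $w_k(1)=m^k$.

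Now put
\[
t_k=w_k\qb{2k}{k}=(-1)^kq^{-k(3k+1)/2}\left(\qb{2k}{k}d_k+q^{-k}\qb{2k+1}{k}e_{k+1}\right),
\]
and let $q=\zeta$. By \eqref{eq:reflect} and $e_n=0$,
\[
t_k=\qb{n-k-1}{k}d_k+\qb{n-k-2}{k}e_{k+1}\qquad(0\le k<n).
\]
Applying $L$ to \eqref{eq:newton}, we get $\sum_{k<n}t_k=a_n$.

Next let $k=jn+r$ with $0\le r<n$. By \eqref{eq:lucas}, $\qb{2k}{k}=\binom{2j}j\qb{2r}{r}$. Likewise $\qb{2k+1}{k}=\binom{2j}j\qb{2r+1}{r}$ if $r\le n-2$, while $e_{k+1}=e_{r+1}=0$ if $r=n-1$. The factor $(-1)^k\zeta^{-k(3k+1)/2}$ changes sign when $k$ increases by $n$. With \eqref{eq:de}, this gives
\begin{equation}\label{eq:termwise}
t_{jn+r}=m_n^j\binom{2j}jt_r.
\end{equation}
The congruence \eqref{eq:all} now follows from Lemma \ref{lem:gauss}, both sides being zero at $\zeta$ if $\gcd(n,D)>1$.

Let $m=-1$. Then $\nu=1$ and $\mathcal R=\{1,-1\}$, so $a_N=F_N$ by Lemma \ref{lem:schur}. The polynomials $P_k$ and $xP_k$ form a basis. By \eqref{eq:fib} and \eqref{eq:newton}, the functional sending them to $0$ and $q^{k^2}$ sends $x^N$ to $F_N$, so it is $L$. Thus $e_k=0$ and $d_k=q^{k^2}$.

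Let $m=1$. Then $\nu=1$ and $\mathcal R=\{1\}$, and
\[
a_N=(-1)^{N-1}\leg N3q^{(N-1)(N-2)/6}=\sum_{k\ge0}(-1)^kq^{\binom k2}\qb{N-k-1}{k},
\]
where the second equality is \cite[Lemma 3.1]{GZ}. The same argument gives $e_k=0$ and $d_k=(-1)^kq^{\binom k2}$. In both cases \eqref{eq:w} reduces to the stated monomial.
\end{proof}

\begin{cor}\label{cor:div}
The sum $\sum_{k<N}w_k\qb{2k}{k}$ is divisible by every factor $\Phi_n$ of $(1-q^N)\qb{2N}{N}$ with $\gcd(n,D)>1$. In particular, if all prime factors of the positive integer $M$ divide $4m-1$, then
\begin{equation}\label{eq:div}
\sum_{k=0}^{jM-1}w_k\qb{2k}{k}\equiv0\pmod{(1-q^M)/(1-q)}\qquad(j\ge1).
\end{equation}
\end{cor}

\begin{proof}
For such $n$ we can write $N=jn-r$ with $0\le r\le n/2$. By \eqref{eq:lucas}, the terms with $N\le k<jn$ are divisible by $\Phi_n$, so \eqref{eq:all} applies. For \eqref{eq:div}, let $n$ run over the divisors of $M$ greater than $1$.
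\end{proof}

\noindent{\it Remark.} Setting $q=1$ in \eqref{eq:div}, with $M$ a prime power or $M=D$, gives Conjectures 5.1 and 5.2 of \cite{GZ}. For $m=\pm1$ we recover \eqref{eq:GZdiv}.

\section{Open problems}\label{sec:open}

Theorem \ref{thm:square} recovers \eqref{eq:PS} only modulo $p^2$. As it stands, \eqref{eq:sq1} fails modulo $\Phi_n^3$: for $n=2$ its two sides differ by $q^{-1}(1+q)^2$.

\begin{prob}
Find a correction term that makes \eqref{eq:sq1} valid modulo $\Phi_n^3$ and yields \eqref{eq:PS} at $q=1$.
\end{prob}

Theorem \ref{thm:factors} says nothing about the non-cyclotomic factors.

\begin{prob}
Do $S_N$ and $T_N$ each have at most one non-cyclotomic irreducible factor in $\mathbb Q[q,q^{-1}]$?
\end{prob}

For $|m|\ge2$ the weights \eqref{eq:w} are alternating multiple sums, and we do not claim that they are the simplest possible.

\begin{prob}
For $m\ge2$, are there weights with non-negative coefficients and $w_k(1)=m^k$ that satisfy \eqref{eq:general}, possibly with another power of $q$ on the right?
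\end{prob}

\end{document}
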